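\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lcs}{\mathrm{LCS}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{On the Longest Common Subsequences in Large Sets of Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how long a common subsequence must occur between two members of a large set of permutations of $n$ symbols.
The answer is known to be of order $n^{1/3}$, with a leading constant between $1$ and $4$.
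We show that the constant is $4^{1/3}$.
For every $c < 4^{1/3}$, any set of at least $T(c)$ permutations contains two with a common subsequence longer than $cn^{1/3}$, where $T(c)$ does not depend on $n$.
Conversely, for every fixed $T$, we construct $T$ permutations in which no two have a common subsequence longer than $(4n)^{1/3} + O(1)$.
It follows that the Plotkin point of permutation codes in the Ulam metric, beyond which the code size is bounded, lies at distance $n - (1+o(1))(4n)^{1/3}$.
\end{abstract}

\section{Introduction}

Two permutations of $n$ symbols can be so different that they have no common subsequence of length two, as a permutation and its reverse show.
With three or more permutations this is no longer possible.
Let $\Lambda(n,T)$ be the largest $L$ such that among any $T$ permutations of $n$ symbols, some two have a common subsequence of length $L$.
Determining $\Lambda(n,T)$ amounts to asking how many deletions can be corrected by a permutation code with $T$ codewords.
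Such codes were studied by Levenshtein~\cite{Lev92}, and later under the name of codes in the Ulam metric~\cite{FSM13}.

Beame and Huynh-Ngoc~\cite{BH08} proved that $\Lambda(n,3) \geq n^{1/3}$, and used this in a lower bound for streaming algorithms.
Beame, Blais, and Huynh-Ngoc~\cite{BBH09} showed that the exponent does not grow with $T$, by proving $\Lambda(n,T) = O((Tn)^{1/3})$.
Bukh and Zhou~\cite{BZ16} removed the dependence on $T$ and obtained $\Lambda(n,T) \leq (4+o(1))n^{1/3}$ for $T \leq n^{1/3}$.
These results place $\Lambda(n,T)/n^{1/3}$ between $1$ and $4+o(1)$ for every fixed $T \geq 3$.
The lower end is attained for $T \leq 4$.
To our knowledge, neither end has been improved for large $T$.

In this work, we determine the constant for large $T$ by improving both bounds.
We prove that
\[
  \Lambda(n,T) = (1+o(1))\,(4n)^{1/3}
\]
whenever $T \to \infty$ and $T \leq (1/3-\varepsilon)\ln n$ for a fixed $\varepsilon > 0$.
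The lower bound needs no upper limit on $T$.
The construction is explicit, and for fixed $T$ its longest common subsequences exceed $(4n)^{1/3}$ by at most a constant.

In coding terms, the result is an analogue of the Plotkin bound~\cite{Plo60}.
A binary code of relative Hamming distance $\delta$ has bounded size if $\delta > 1/2$, and can be arbitrarily large if $\delta < 1/2$.
For permutation codes of Ulam distance $n - cn^{1/3}$, we show that the change from bounded to unbounded size occurs at $c = 4^{1/3}$.

The lower bound starts from the argument of~\cite{BH08}, which assigns distinct points of a cube to the symbols.
We show that for three permutations taken from a large set, these points can number only about a quarter of the lattice points of the cube.
One ingredient is the counting of pairwise intersections that underlies the Johnson bound~\cite{Joh62}, and that Hayashi and Yasunaga~\cite{HY20} applied to sets of positions in the Levenshtein metric.
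Another is a weighted form of the theorem of Kendall and Babington Smith~\cite{KB40} that asymptotically at most a quarter of the triples in a tournament are cyclic.
The construction builds on the quadratic polynomials used in~\cite{BZ16}.

Section~\ref{sec:pre} fixes the notation and recalls the facts we use.
The lower bound is proved in Section~\ref{sec:bound}, and Section~\ref{sec:discussion} discusses it and relates it to earlier work.
Section~\ref{sec:construction} contains the matching construction.
The consequences for code size are stated in Section~\ref{sec:size}.

\section{Preliminaries}\label{sec:pre}

Let $[n] = \{1, \dots, n\}$.
A \emph{permutation} of an alphabet of size $n$ is a word $\pi$ in which every symbol occurs exactly once.
We write $\pos_\pi(a) \in [n]$ for the position of the symbol $a$, and $\pi[i]$ for the prefix of length $i$.
The length of a longest common subsequence of two words $x$ and $y$ is $\lcs(x,y)$.
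Thus, for $T \geq 2$,
\[
  \Lambda(n,T) = \min_{\pi_1, \dots, \pi_T} \ \max_{u < v} \ \lcs(\pi_u, \pi_v),
\]
where $\pi_1, \dots, \pi_T$ range over permutations of $[n]$, with repetitions allowed.
This quantity is nondecreasing in $T$.
It is also nondecreasing in $n$, because deleting a symbol from all the permutations creates no new common subsequence.

A \emph{dyadic interval} is a set $I = (i2^{-m}, (i+1)2^{-m}] \subseteq (0,1]$ with integers $i, m \geq 0$.
Its endpoints are denoted by $I^-$ and $I^+$.
A \emph{dyadic box} is a product of three dyadic intervals.
Lebesgue measure on $\R^3$ is denoted by $\vol$, and neighborhoods in $\R^3$ are taken in the maximum norm.

We use Ramsey's theorem for pairs, standard facts from measure theory, and the following two-variable form of Lebesgue's theorem on monotone functions.

\begin{lemma}[see~\cite{CC87}]\label{lem:monotone}
  If $H : [0,1]^2 \to \R$ is nondecreasing in each variable, then $H$ is Lebesgue measurable and is (Fr\'echet) differentiable at almost every point of $(0,1)^2$.
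\end{lemma}

The next lemma is the argument of Beame and Huynh-Ngoc~\cite{BH08}.
We include its proof since we need it in this form.

\begin{lemma}\label{lem:injection}
  Let $\pi_1, \pi_2, \pi_3$ be permutations of $[n]$.
  For a symbol $a$ and $u < v$, let
  \[
    \ell_{uv}(a) = \lcs\bigl(\pi_u[\pos_{\pi_u}(a)], \ \pi_v[\pos_{\pi_v}(a)]\bigr).
  \]
  Then the map $a \mapsto (\ell_{12}(a), \ell_{23}(a), \ell_{13}(a))$ is injective.
\end{lemma}
\begin{proof}
  Two distinct symbols appear in the same order in at least two of the three permutations.
  Suppose that $a$ precedes $b$ in both $\pi_u$ and $\pi_v$.
  Appending $b$ to a common subsequence of the two prefixes ending at $a$ gives a common subsequence of the two prefixes ending at $b$.
  Hence $\ell_{uv}(b) > \ell_{uv}(a)$.
\end{proof}

\section{Lower Bound on Common Subsequences}\label{sec:bound}

Throughout this section, we fix $0 < c < 4^{1/3}$ and assume the following, aiming at a contradiction.
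\begin{equation}\label{eq:assumption}
  \text{For every $T \geq 2$, there is $n \geq 2$ with } \Lambda(n,T) \leq c\,n^{1/3}.
\end{equation}
Since $n \geq (4n)^{1/3}$ for $n \geq 2$, the permutations witnessing~(\ref{eq:assumption}) are distinct.
In particular, $n! \geq T$.

We first pass to a limit, in which all pairs of permutations are described by one function $H$, and the positions of a random symbol are described by one random measure $\nu$.
For a function $H : [0,1]^2 \to \R$ that is nondecreasing in each variable, and for dyadic intervals $I, J, K$, define
\begin{align*}
  H[I,J] &= \bigl[H(I^-,J^-),\, H(I^+,J^+)\bigr], \\
  B(I \times J \times K) &= H[I,J] \times H[J,K] \times H[I,K].
\end{align*}

\begin{lemma}\label{lem:limit}
  There are a function $H : [0,1]^2 \to [0,c]$, nondecreasing in each variable, and a random probability measure $\nu$ on $[0,1]$ with the following properties.
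  The mean $\E\,\nu$ is Lebesgue measure, and the measure $\rho = \E[\nu \otimes \nu \otimes \nu]$ satisfies
  \begin{equation}\label{eq:volume}
    \rho(Q_1 \cup \dots \cup Q_M) \leq \vol\bigl(B(Q_1) \cup \dots \cup B(Q_M)\bigr)
  \end{equation}
  for all dyadic boxes $Q_1, \dots, Q_M$.
\end{lemma}
\begin{proof}
  Fix an integer $N \geq 1$, and take permutations $\pi_1, \dots, \pi_T$ of $[n]$ as in~(\ref{eq:assumption}), where $T \geq N!$ is large in terms of $N$.
  Then $n \geq N$.
  Let $a$ be a uniformly random symbol, and let $X_u = \pos_{\pi_u}(a)/n$.
  For $u < v$ and $s, t \in [0,1]$, put
  \[
    H_{uv}(s,t) = n^{-1/3}\, \lcs\bigl(\pi_u[\lfloor sn \rfloor], \ \pi_v[\lfloor tn \rfloor]\bigr) \in [0,c].
  \]
  Color the pair $u < v$ by the following numbers, each rounded down to a multiple of $1/N$:
  \begin{enumerate}
    \item $H_{uv}(s,t)$, for all $s, t \in [0,1]$ that are multiples of $2^{-N}$;
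    \item $\Pr[X_u \in I, \ X_v \in I]$, for all dyadic intervals $I$ of length at least $2^{-N}$.
  \end{enumerate}
  The number of colors is bounded in terms of $N$.
  By Ramsey's theorem, there are $3N$ indices all of whose pairs have the same color.
  Relabel them as $1, \dots, 3N$ without changing their order, and split them into consecutive groups $A_1, A_2, A_3$ of size $N$.
  For $i \in [3]$, let
  \[
    \nu_i = \frac{1}{N} \sum_{u \in A_i} \delta_{X_u},
  \]
  where $\delta_x$ is the unit mass at $x$.
  These are random measures, since they depend on $a$.

  We compare the three measures by counting pairwise intersections.
  Let $I$ be a dyadic interval of length at least $2^{-N}$.
  By the choice of the indices, there is $\gamma$ such that $\gamma \leq \Pr[X_u \in I, X_v \in I] \leq \gamma + 1/N$ for all $u \neq v$.
  The terms with $u = v$ contribute at most $1/N$ to $\E[\nu_i(I)^2]$.
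  Hence $\E[\nu_i(I)^2] \leq \gamma + 2/N$, while $\E[\nu_i(I)\nu_j(I)] \geq \gamma$ for $i \neq j$.
  It follows that
  \begin{equation}\label{eq:paircount}
    \E\bigl[(\nu_i(I) - \nu_j(I))^2\bigr] \leq \frac{4}{N}.
  \end{equation}
  Let $\rho_N = \E[\nu_1 \otimes \nu_2 \otimes \nu_3]$.
  This is the average of the laws of $(X_u, X_v, X_w)$ over $(u,v,w) \in A_1 \times A_2 \times A_3$.
  By~(\ref{eq:paircount}) and the Cauchy--Schwarz inequality, for fixed dyadic intervals $I, J, K$ and large $N$,
  \begin{equation}\label{eq:threeequal}
    \bigl| \rho_N(I \times J \times K) - \E[\nu_1(I)\nu_1(J)\nu_1(K)] \bigr| \leq \frac{4}{\sqrt{N}}.
  \end{equation}

  Now let $N \to \infty$.
  The space of probability measures on $[0,1]$ is compact and metrizable in the weak topology.
  We may therefore pass to a subsequence along which $\nu_1$ converges in distribution to a random measure $\nu$, and $H_{12}(s,t)$ converges to a limit $H(s,t)$ at every point with dyadic rational coordinates.
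  By the choice of the colors, $H_{uv}(s,t)$ has the same limit, uniformly over the pairs $u < v$.
  Extend $H$ to $[0,1]^2$ by taking the supremum over the dyadic rational points $(s',t')$ with $s' \leq s$ and $t' \leq t$.
  The extension is nondecreasing in each variable.

  Since $\E\,\nu_1$ is uniform on $\{1/n, 2/n, \dots, 1\}$ and $n \to \infty$, the mean $\E\,\nu$ is Lebesgue measure.
  So $\nu$ almost surely gives no mass to the dyadic rationals, and for each dyadic interval $I$ the map $\mu \mapsto \mu(I)$ is almost surely continuous at $\nu$.
  Together with~(\ref{eq:threeequal}), this shows that $\rho_N(Q) \to \rho(Q)$ for every dyadic box $Q$.
  The same then holds for finite unions of dyadic boxes, as these can be written as disjoint unions.

  It remains to prove~(\ref{eq:volume}).
  Let $U = \bigcup_i Q_i$ and $V = \bigcup_i B(Q_i)$, and fix $\eta > 0$.
  For $u < v < w$, Lemma~\ref{lem:injection} shows that the points
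  \[
    \bigl(H_{uv}(X_u,X_v), \ H_{vw}(X_v,X_w), \ H_{uw}(X_u,X_w)\bigr) \in n^{-1/3}\Z^3
  \]
  are distinct for distinct symbols.
  If $(X_u,X_v,X_w) \in U$ and $N$ is large, then by monotonicity this point lies within distance $\eta$ of $V$.
  The open cubes of side $n^{-1/3}$ centered at these points are disjoint, and each has volume $1/n$.
  Hence, for large $N$, the probability that $(X_u,X_v,X_w) \in U$ is at most the volume of the $2\eta$-neighborhood of $V$.
  Average over $A_1 \times A_2 \times A_3$, let $N \to \infty$, and then let $\eta \to 0$.
  Since $V$ is compact, we obtain $\rho(U) \leq \vol(V)$.
\end{proof}

From now on, $H$, $\nu$, and $\rho$ are as in Lemma~\ref{lem:limit}, and $\E$ denotes expectation over $\nu$.
Applying~(\ref{eq:volume}) to single cubes on the diagonal rules out any singular part of $\nu$.

\begin{lemma}\label{lem:density}
  Almost surely, $\nu$ has a density $f$ with respect to Lebesgue measure.
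  The density can be chosen jointly measurable, and $\E f(s) = 1$ for almost every $s$.
\end{lemma}
\begin{proof}
  For $s \in (0,1]$, let $I_m(s)$ be the dyadic interval of length $2^{-m}$ that contains $s$.
  Put $\Delta(I) = H(I^+,I^+) - H(I^-,I^-)$, and define
  \[
    f_m(s) = 2^m \nu(I_m(s)), \qquad d_m(s) = 2^m \Delta(I_m(s)).
  \]
  Both $\nu$ and $\Delta$ are nonnegative and additive on dyadic intervals.
  So, for each realization of $\nu$, the sequences $f_m$ and $d_m$ are nonnegative martingales on $(0,1]$, and they have finite limits almost everywhere.
  The limit $f$ of $f_m$ is jointly measurable and is the density of the absolutely continuous part of $\nu$.

  Inequality~(\ref{eq:volume}) for the single box $I \times I \times I$ states that $\E[\nu(I)^3] \leq \Delta(I)^3$.
  Thus $\E[f_m(s)^3] \leq d_m(s)^3$.
  For almost every $s$, the random variables $f_m(s)$ are therefore bounded in $L^3$, and by Fubini's theorem they converge almost surely to $f(s)$.
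  By uniform integrability, $\E f(s) = \lim_m \E f_m(s) = 1$.
  Hence the absolutely continuous part of $\nu$ has expected mass one, and the singular part vanishes almost surely.
\end{proof}

By Lemma~\ref{lem:density}, the measure $\rho$ has the density
\begin{equation}\label{eq:r}
  r(x,y,z) = \E[f(x)f(y)f(z)].
\end{equation}
Let $\alpha \geq 0$ and $\beta \geq 0$ be the partial derivatives of $H$ in its first and second variable.
They exist almost everywhere by Lemma~\ref{lem:monotone}, and we set them to zero where $H$ is not differentiable.
Define
\begin{equation}\label{eq:jacobian}
  D(x,y,z) = \alpha(x,y)\,\alpha(y,z)\,\beta(x,z) + \beta(x,y)\,\beta(y,z)\,\alpha(x,z).
\end{equation}

\begin{lemma}\label{lem:jacobian}
  For almost every $(x,y,z) \in (0,1)^3$, we have $r(x,y,z) \leq D(x,y,z)$.
\end{lemma}
\begin{proof}
  Let $Q_m = I_m(x) \times I_m(y) \times I_m(z)$ and $\delta = 2^{-m}$.
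  For almost every $(x,y,z)$, the function $H$ is differentiable at $(x,y)$, $(y,z)$, and $(x,z)$, and $\rho(Q_m)/\delta^3 \to r(x,y,z)$ by Lebesgue's differentiation theorem.
  Fix such a point.
  There, the map $(x,y,z) \mapsto (H(x,y), H(y,z), H(x,z))$ has the derivative
  \[
    F = \begin{pmatrix}
      \alpha(x,y) & \beta(x,y) & 0 \\
      0 & \alpha(y,z) & \beta(y,z) \\
      \alpha(x,z) & 0 & \beta(x,z)
    \end{pmatrix},
  \]
  and $\det F = D(x,y,z)$.
  Let $\Phi$ be the affine approximation of the map at this point.

  Fix a power of two $M$, and divide $Q_m$ into $M^3$ dyadic cubes of side $\delta/M$.
  Let $Q'$ be one of them.
  Each value of $H$ in the definition of $B(Q')$ differs by $o(\delta)$ from the corresponding coordinate of $\Phi$ at a corner of $Q'$.
  Moreover, each coordinate of $\Phi$ varies by at most $C\delta/M$ on $Q'$, where $C > 0$ depends only on $F$.
  Hence, for large $m$, all the sets $B(Q')$ lie within distance $2C\delta/M$ of $\Phi(Q_m)$.
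  By~(\ref{eq:volume}), the ratio $\rho(Q_m)/\delta^3$ is at most the volume of the $(2C/M)$-neighborhood of $F([0,1]^3)$.
  Letting $m \to \infty$ and then $M \to \infty$ gives $r(x,y,z) \leq \det F$.
\end{proof}

The factor $1/4$ comes from the following inequality.
It is a weighted form of the bound on cyclic triples in~\cite{KB40}, and it does not require $\theta(x,y) + \theta(y,x) = 1$.

\begin{lemma}\label{lem:quarter}
  Let $x, y, z$ be independent uniform points of an interval $I$, and let $\theta : I^2 \to [0,1]$ be measurable.
  Then the mean of
  \begin{equation}\label{eq:W}
    W = \theta(x,y)\,\theta(y,z)\,\bigl(1-\theta(x,z)\bigr) + \bigl(1-\theta(x,y)\bigr)\bigl(1-\theta(y,z)\bigr)\,\theta(x,z)
  \end{equation}
  is at most $1/4$.
\end{lemma}
\begin{proof}
  The cubic terms in~(\ref{eq:W}) cancel, so
  \[
    W = \theta(x,z) + \theta(x,y)\theta(y,z) - \theta(x,y)\theta(x,z) - \theta(y,z)\theta(x,z).
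  \]
  Let $R(t)$ and $K(t)$ be the means of $\theta(t,\cdot)$ and $\theta(\cdot,t)$, and let $\mu$ be the mean of $\theta$.
  Writing a bar for the mean, we obtain
  \[
    \overline{W} = \mu - \overline{R^2 + K^2 - RK} \leq \mu - \overline{\left(\frac{R+K}{2}\right)^2} \leq \mu - \mu^2 \leq \frac{1}{4}.
  \]
  The first inequality holds since $R^2 + K^2 - RK - (R+K)^2/4 = 3(R-K)^2/4$.
  The second is the Cauchy--Schwarz inequality.
\end{proof}

Next, we average over small cubes along the diagonal.
Fix $\delta \in (0,1)$.
Choose $s$ uniformly in $[0,1-\delta]$, and then choose $x, y, z$ independently and uniformly in $[s,s+\delta]$.
We write $\avg{\cdot}_\delta$ for the mean over these choices.
The law of $(x,y,z)$ is absolutely continuous, so Lemma~\ref{lem:jacobian} holds at $(x,y,z)$ with probability one.

\begin{lemma}\label{lem:upper}
  For every $\delta \in (0,1)$,
  \[
    \avg{D(x,y,z)^{1/4}}_\delta^4 \leq \frac{c^3}{4(1-\delta)^3}.
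  \]
\end{lemma}
\begin{proof}
  Let $S = \alpha + \beta$.
  Put $\theta = \alpha/S$ where $S > 0$, and $\theta = 0$ elsewhere.
  With $W$ as in~(\ref{eq:W}), we can rewrite~(\ref{eq:jacobian}) as
  \[
    D(x,y,z) = S(x,y)\,S(y,z)\,S(x,z)\,W.
  \]
  The pairs $(x,y)$, $(y,z)$, and $(x,z)$ have the same law.
  So H\"older's inequality with four factors gives
  \begin{equation}\label{eq:holder}
    \avg{D^{1/4}}_\delta^4 \leq \avg{S(x,y)}_\delta^3 \, \avg{W}_\delta.
  \end{equation}
  Conditioning on $s$ and applying Lemma~\ref{lem:quarter}, we have $\avg{W}_\delta \leq 1/4$.

  To bound the other factor, condition on the offsets $\xi = x-s$ and $\zeta = y-s$, which are independent of $s$.
  The function $s \mapsto H(s+\xi, s+\zeta)$ is nondecreasing and takes values in $[0,c]$.
  By Lemma~\ref{lem:monotone} and Fubini's theorem, for almost every $(\xi,\zeta)$ its derivative equals $S(s+\xi,s+\zeta)$ for almost every $s$.
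  The integral of the derivative of a nondecreasing function is at most its total increase.
  Hence $\avg{S(x,y)}_\delta \leq c/(1-\delta)$, and the statement follows from~(\ref{eq:holder}).
\end{proof}

On the other hand, the product form~(\ref{eq:r}) prevents $r$ from being small near the diagonal.

\begin{lemma}\label{lem:lower}
  It holds that $\liminf_{\delta \to 0} \avg{r(x,y,z)^{1/4}}_\delta \geq 1$.
\end{lemma}
\begin{proof}
  Fix $C > 0$, and let $g = \min\{f, C\}$ and $m(s) = \E\, g(s)$.
  By Lemma~\ref{lem:density}, $m(s) \leq 1$ for almost every $s$.
  Define
  \[
    e = C^2\, \E\bigl[\,|g(x)-g(s)| + |g(y)-g(s)| + |g(z)-g(s)|\,\bigr].
  \]
  Translation is continuous in $L^1$, and $g$ is bounded.
  By dominated convergence, $\avg{e}_\delta \to 0$ as $\delta \to 0$.
  By~(\ref{eq:r}) and Jensen's inequality,
  \[
    r(x,y,z) \geq \E[g(x)g(y)g(z)] \geq \E[g(s)^3] - e \geq m(s)^3 - e.
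  \]
  Since $t \mapsto t^{1/4}$ is subadditive, we get $r^{1/4} \geq m(s)^{3/4} - e^{1/4} \geq m(s) - e^{1/4}$.
  As $\avg{e^{1/4}}_\delta \leq \avg{e}_\delta^{1/4}$, it follows that
  \[
    \liminf_{\delta \to 0} \avg{r^{1/4}}_\delta \geq \int_0^1 m(s)\,ds.
  \]
  The right-hand side tends to $1$ as $C \to \infty$, by monotone convergence and Lemma~\ref{lem:density}.
\end{proof}

Lemmas~\ref{lem:jacobian}, \ref{lem:upper}, and~\ref{lem:lower} together give $1 \leq c^3/4$.
This contradicts the choice of $c$, so~(\ref{eq:assumption}) is false.
Since $\Lambda(n,T)$ is nondecreasing in $T$, we have proved the following.

\begin{theorem}\label{thm:lower}
  For every $0 < c < 4^{1/3}$, there is an integer $T(c)$ such that
  \[
    \Lambda(n,T) > c\,n^{1/3}
  \]
  for all $n \geq 2$ and all $T \geq T(c)$.
\end{theorem}

\section{Discussion on the Bound}\label{sec:discussion}

The proof of Theorem~\ref{thm:lower} uses compactness, and it gives no explicit value of $T(c)$.

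The proof also indicates what an optimal construction should look like.
All the estimates are tight when $\nu$ is Lebesgue measure, $H(s,t) = c(s+t)/2$, and $c^3 = 4$.
In that case $\theta = 1/2$ and $r = D = 1$.
So we should look for permutations in which the quantity $\ell_{uv}(a)$ of Lemma~\ref{lem:injection} is roughly proportional to the sum of the two positions of $a$.
Moreover, almost every lattice point in the region allowed by $H$ should be used by some symbol.
We carry this out in Section~\ref{sec:construction}.

\subsection{Comparison with the bound of~\cite{BH08}}

If the three permutations in Lemma~\ref{lem:injection} have pairwise common subsequences of length at most $L$, then the $n$ points lie in $[L]^3$.
This gives the bound $n \leq L^3$ of~\cite{BH08}.
Theorem~\ref{thm:lower} replaces it with $n \leq (1/4+o(1))L^3$ as the number of permutations grows.

Some largeness assumption is necessary, as the following example from~\cite{BBH09} shows.
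Order the symbols of $[p]^3$ lexicographically in four ways, reading the three coordinates upward or downward according to the signs
\[
  (+,+,+), \quad (+,-,-), \quad (-,+,-), \quad (-,-,+).
\]
Any two of these sign vectors agree in exactly one coordinate, and this coordinate is strictly monotone along a common subsequence.
Hence $\Lambda(p^3,4) = p$.
In this example the positions of a symbol in different permutations are related in different ways.
In a large set, Ramsey's theorem and~(\ref{eq:paircount}) remove this possibility.

\section{Explicit Construction}\label{sec:construction}

In the construction of Bukh and Zhou~\cite{BZ16}, the symbols are the polynomials $P$ of degree at most two over a prime field.
The $u$-th permutation sorts them first by $P(u)$ and then by $P'(u)$.
We make two changes.
First, we multiply the derivative by a common multiple of all the differences $v-u$ and discard a few symbols, which halves the bound on the common subsequences.
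Second, we add a second copy of the alphabet, shifted by half the modulus, which doubles the number of symbols without raising that bound.

Let $T \geq 2$ and $\lambda = \lcm(1, \dots, T)$.
Let $p > 2T\lambda$ be an integer with $p \equiv 1 \pmod{\lambda}$.
It need not be prime.
Note that $p$ is odd, and that $\lambda$ and all differences of distinct elements of $[T]$ are invertible modulo $p$.
For a real number $t$, we denote by $t \bmod p$ its representative in $[0,p)$.

Consider the $2p^3$ pairs $a = (P,\epsilon)$, where $P$ is a polynomial of degree at most two with coefficients in $\{0, \dots, p-1\}$, and $\epsilon \in \{0,1\}$.
For $u \in [T]$, define
\[
  m_u(a) = P(u) \bmod p, \qquad b_u(a) = \Bigl(\lambda P'(u) + \frac{\epsilon p}{2}\Bigr) \bmod p.
\]
Since $p$ is odd, $b_u(a)$ is an integer if $\epsilon = 0$, and lies in $\Z + 1/2$ if $\epsilon = 1$.
The alphabet is
\[
  \Sigma = \{ a : b_u(a) < p - 2\lambda \text{ for all } u \in [T] \}.
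\]
The permutation $\pi_u$ lists $\Sigma$ in increasing lexicographic order of $(m_u(a), b_u(a))$, with ties broken arbitrarily.

\begin{lemma}\label{lem:construction}
  We have $|\Sigma| \geq 2p^2(p - 2T\lambda)$, and $\lcs(\pi_u,\pi_v) \leq 2p$ for all $1 \leq u < v \leq T$.
\end{lemma}
\begin{proof}
  Fix $u$ and $\epsilon$.
  As the linear coefficient of $P$ varies, $\lambda P'(u)$ runs through all residues modulo $p$.
  So $b_u$ takes $p$ values, each for $p^2$ polynomials, and exactly $2\lambda$ of these values lie in $[p-2\lambda, p)$.
  Summing over $u$ and $\epsilon$, we discard at most $4T\lambda p^2$ pairs.
  This proves the bound on $|\Sigma|$.

  Now fix $u < v$, and let $\kappa = 2\lambda/(v-u)$.
  This is an integer with $0 < \kappa \leq 2\lambda < p$.
  Every polynomial of degree at most two satisfies $(v-u)(P'(u)+P'(v)) = 2(P(v)-P(u))$.
  Multiplying by $\lambda/(v-u)$, we obtain
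  \[
    \lambda P'(u) + \lambda P'(v) = \kappa\,(P(v) - P(u)).
  \]
  The two shifts $\epsilon p/2$ add up to a multiple of $p$.
  Hence $b_u(a) + b_v(a)$ is an integer, and
  \begin{equation}\label{eq:congruence}
    b_u(a) + b_v(a) \equiv \kappa\,\bigl(m_v(a) - m_u(a)\bigr) \pmod{p}.
  \end{equation}
  Define
  \[
    \varphi(a) = (p+\kappa)\,m_u(a) + b_u(a), \qquad
    \psi(a) = (p-\kappa)\,m_v(a) + b_v(a).
  \]
  By~(\ref{eq:congruence}), the sum $\varphi(a) + \psi(a)$ is a multiple of $p$.
  It is nonnegative and less than $2p(p-1) + 2p = 2p^2$.
  Therefore it takes at most $2p$ values.

  It suffices to show that $\varphi + \psi$ strictly increases along any common subsequence of $\pi_u$ and $\pi_v$.
  On $\Sigma$, both $b_u$ and $b_v$ lie in $[0, p-\kappa)$.
  So $\varphi$ is a strictly increasing function of $(m_u,b_u)$ in the lexicographic order, and the same holds for $\psi$ and $(m_v,b_v)$.
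  Suppose that $a_1 = (P_1,\epsilon_1)$ precedes $a_2 = (P_2,\epsilon_2)$ in both permutations.
  Then $\varphi(a_1) \leq \varphi(a_2)$ and $\psi(a_1) \leq \psi(a_2)$.

  If both were equalities, the two symbols would have the same $m_u$, $b_u$, and $m_v$.
  The fractional part of $b_u$ would give $\epsilon_1 = \epsilon_2$.
  Since $\lambda$ is invertible modulo $p$, the polynomial $G = P_1 - P_2$ would then satisfy
  \[
    G(u) \equiv G'(u) \equiv G(v) \equiv 0 \pmod{p}.
  \]
  The first two conditions give $G(t) \equiv \gamma (t-u)^2$ coefficientwise for some integer $\gamma$.
  The third gives $\gamma \equiv 0$, because $v-u$ is invertible.
  Thus $a_1 = a_2$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:upper}
  For all $n \geq 1$ and $T \geq 2$,
  \[
    \Lambda(n,T) \leq (4n)^{1/3} + (4T+2)\,\lcm(1, \dots, T).
  \]
\end{theorem}
\begin{proof}
  Let $p$ be the least integer with $p \equiv 1 \pmod{\lambda}$ and $p \geq (n/2)^{1/3} + 2T\lambda$.
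  By Lemma~\ref{lem:construction}, $|\Sigma| \geq 2(p-2T\lambda)^3 \geq n$.
  Restricting $\pi_1, \dots, \pi_T$ to any $n$ symbols shows that $\Lambda(n,T) \leq 2p$.
  The statement follows since $p < (n/2)^{1/3} + (2T+1)\lambda$.
\end{proof}

\section{Bounds on Code Size}\label{sec:size}

By the prime number theorem, $\lcm(1, \dots, T) = e^{(1+o(1))T}$.
So the error term in Theorem~\ref{thm:upper} is $o(n^{1/3})$ when $T \leq (1/3-\varepsilon)\ln n$.
Combining the two theorems gives the asymptotics stated in the introduction.

\begin{corollary}\label{cor:asymptotic}
  Fix $\varepsilon \in (0,1/3)$.
  If $T = T(n)$ tends to infinity and $T \leq (1/3-\varepsilon)\ln n$, then
  \[
    \Lambda(n,T) = (1+o(1))\,(4n)^{1/3}.
  \]
  Moreover,
  \[
    \lim_{T \to \infty} \liminf_{n \to \infty} \frac{\Lambda(n,T)}{n^{1/3}}
    = \lim_{T \to \infty} \limsup_{n \to \infty} \frac{\Lambda(n,T)}{n^{1/3}} = 4^{1/3}.
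  \]
\end{corollary}

The \emph{Ulam distance} between two permutations $\pi$ and $\sigma$ of $[n]$ is $n - \lcs(\pi,\sigma)$, which is half their insertion--deletion distance.
Let $A(n,d)$ be the largest size of a set of permutations of $[n]$ with pairwise Ulam distance at least $d$.
For $d > 0$ and $T \geq 2$, we have $A(n,d) \geq T$ if and only if $\Lambda(n,T) \leq n-d$.
Thus Theorems~\ref{thm:lower} and~\ref{thm:upper} locate the Plotkin point of the Ulam metric.

\begin{corollary}\label{cor:plotkin}
  Let $c > 0$ be a constant.
  \begin{itemize}
    \item If $c < 4^{1/3}$, then $A(n, n - cn^{1/3}) < T(c)$ for all $n \geq 2$.
    \item If $c > 4^{1/3}$, then $A(n, n - cn^{1/3}) \geq (1/3 - o(1))\ln n$ as $n \to \infty$.
  \end{itemize}
\end{corollary}

Our results do not determine the leading constant for an individual value of $T \geq 5$.
We also do not know whether the constant $4^{1/3}$ can be attained by polynomially many permutations, a range in which the upper bound $(4+o(1))n^{1/3}$ of~\cite{BZ16} still applies.

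\end{document}
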